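\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vect}{vec}

\begin{document}

\title{Layered Cross Subspace Alignment Codes and the\\ Optimal Download Exponent of Coded Batch Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In coded distributed batch matrix multiplication, a user must recover a batch of matrix products from any $R$ out of $S$ servers. When the ratio $\rho=R/S$ is fixed, the Cross Subspace Alignment (CSA) codes of Jia and Jafar, and their generalizations, have a normalized download cost $D$ whose excess over the ideal value $1$ is at least of order $1/U$, where $U$ is the normalized upload cost. We show that the excess can be made exponentially small, and we find the optimal exponent. First we introduce Layered CSA codes. A sparse, interference-free layer delivers almost all of the products, and CSA is used only to compute a few parity checks. Next we prove a converse. It applies to bilinear codes for all matrix dimensions, and to arbitrary nonlinear codes as the inner dimension grows. The two bounds give the same exponent, to first order in $U$, for every shape $\lambda\times\mu$ of the products. For fixed $\lambda,\mu$ the optimal excess is $(1-\rho)^{wU}$ up to factors polynomial in $U$, where $w$ is the harmonic mean of $\lambda$ and $\mu$. For large matrices it is $\exp(-cU^2+\cO(U))$ with an explicit constant $c=c(\rho)$, which determines the upload needed for a given download to within an additive constant. An extension to $N$-linear batch computation is also given.
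\end{abstract}

\section{Introduction}

Coded distributed computing protects a computation against stragglers by spreading it over $S$ servers in such a way that any $R$ responses determine the result \cite{Poly,MatDot,EP,LCC}. In coded distributed batch matrix multiplication (CDBMM), two sources hold the $\lambda\times\kappa$ matrices $\bA_1,\dots,\bA_L$ and the $\kappa\times\mu$ matrices $\bB_1,\dots,\bB_L$, and a user wants $\bA_1\bB_1,\dots,\bA_L\bB_L$. The upload cost $U$ is measured relative to the size of the inputs, and the download cost $D$ relative to the size of the products. Thus $D=1$ means that the user downloads nothing superfluous.

The main theorem of Jia and Jafar \cite[Theorem 1]{CSA} states that, for $L=\ell K_c$, Cross Subspace Alignment (CSA) codes achieve
\begin{equation}\label{eq:csa}
R=(\ell+1)K_c-1,\qquad U=\frac{S}{K_c},\qquad D=1+\frac{K_c-1}{R-K_c+1}.
\end{equation}
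For many servers and a fixed ratio $\rho=R/S$, this gives $D-1\approx 1/(\rho U-1)$. Halving the excess download therefore requires roughly twice the upload. To our knowledge no later construction improves this rate, and no converse shows that it is necessary. We determine the optimal rate in this work. Our contributions are the following.

\begin{enumerate}
\item {\bf Layered CSA Codes.} Theorem \ref{thm:layered} in Section \ref{sec:layered} gives a family of codes that contains the tradeoff \eqref{eq:csa} as a special case. In the simplest version, $d$ extra units of upload multiply the excess download in \eqref{eq:csa} by
\[
\binom{S-d}{R}\Big/\binom{S}{R}\le(1-R/S)^d .
\]
Recovery is exact for every set of $R$ servers. The construction works for all matrix dimensions, including square matrices.

\item {\bf A Converse for All Codes.} Theorem \ref{thm:converse} in Section \ref{sec:converse} bounds $D-1$ from below for all $S$ and $R$. As $\kappa\to\infty$, it holds for arbitrary encoders, server functions and decoders, uniformly in the batch size. For bilinear codes, which include all codes of \cite{Poly,MatDot,EP,CSA,Cubic}, it holds for every $\kappa$.

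\item {\bf The Optimal Exponent.} Theorem \ref{thm:exponent} in Section \ref{sec:exponent} determines $\ln\frac1{D-1}$ for the best code, to first order in $U$ and for all $\lambda,\mu$. The exponent grows linearly in $U$ for products of fixed size, and quadratically for large products.

\item {\bf Layered $N$-CSA Codes.} Theorem \ref{thm:nlinear} in Section \ref{sec:nlinear} gives an exponential improvement of the $N$-CSA codes of \cite{CSA} for every $N$-linear map. No better exponent is possible for all such maps.
\end{enumerate}

We determine the exponent, but not the exact value of the optimal download cost. The gains also have a price. Our codes use larger batches than CSA codes, and we do not give fast decoding algorithms for them.

\section{Polynomial Codes, CSA Codes, Layered CSA Codes}\label{sec:overview}

\subsection{Matrix Partitioning: Polynomial Codes}\label{sec:poly}
We use the Polynomial codes of Yu, Maddah-Ali and Avestimehr \cite{Poly}, with zero padding. Split a matrix $\bA$ into $m$ blocks $\bA^{(i)}$ of $\lceil\lambda/m\rceil$ rows, and a matrix $\bB$ into $n$ blocks $\bB^{(j)}$ of $\lceil\mu/n\rceil$ columns. For $\alpha\in\F$ form
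\begin{equation}\label{eq:poly}
\sum_{i\in[m]}\alpha^{i-1}\bA^{(i)},\qquad \sum_{j\in[n]}\alpha^{m(j-1)}\bB^{(j)}.
\end{equation}
Their product is a polynomial in $\alpha$ whose $mn$ coefficients are the blocks of $\bA\bB$. Hence any $mn$ evaluations determine $\bA\bB$. Moreover, every entry of every evaluation is a linear form in the entries of $\bA\bB$, so there is no interference. The sizes of the two shares, relative to $\bA$ and $\bB$, are
\[
a_m=\frac{\lceil\lambda/m\rceil}{\lambda},\qquad b_n=\frac{\lceil\mu/n\rceil}{\mu}.
\]
The case $m=n=1$ is replication.

\subsection{Batch Processing: CSA Codes}
Take a group of $K_c$ pairs $(\bA_k,\bB_k)$ and distinct \emph{poles} $f_k\in\F$. Let $\Delta(\alpha)=\prod_k(f_k-\alpha)$. The CSA shares of \cite{CSA} are
\begin{equation}\label{eq:shares}
\widetilde A(\alpha)=\Delta(\alpha)\sum_k\frac{\bA_k}{f_k-\alpha},\qquad
\widetilde B(\alpha)=\sum_k\frac{\bB_k}{f_k-\alpha}.
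\end{equation}
Partial fractions give
\begin{equation}\label{eq:align}
\widetilde A(\alpha)\widetilde B(\alpha)=\sum_k\frac{c_k\,\bA_k\bB_k}{f_k-\alpha}+\sum_{i=0}^{K_c-2}\alpha^i\,\mathbf I_i,
\qquad c_k=\prod_{k'\ne k}(f_{k'}-f_k)\neq0,
\end{equation}
where the interference terms $\mathbf I_i$ do not depend on $\alpha$. When the products of several groups are added, their interference stays within the same $K_c-1$ dimensions. This yields \eqref{eq:csa}. The case $\ell=1$ is Lagrange Coded Computing (LCC) \cite{LCC}.

The Generalized CSA (GCSA) codes of \cite{CSA} add matrix partitioning, but they do not change the rate of decay. They have
\[
R=pmn((\ell+1)K_c-1)+p-1,\quad (U_A,U_B)=\Big(\frac S{K_cpm},\frac S{K_cpn}\Big),\quad D=\frac R{mn\ell K_c}.
\]
Put $U=(U_A+U_B)/2$. If $p\ge2$ then $D\geq2$. If $p=1$ then $U\ge\ell$, and $K_c=1$ would force $U^2\ge S$. So every GCSA code with $S>U^2$ has $D-1\ge1/(2U)$.

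Among later works, Yu and Avestimehr \cite{Cubic} reduce the recovery threshold under block partitioning by means of fast matrix multiplication. Their batch codes have $D\ge2-1/(Lmn)$. Other extensions concern security \cite{ZYT} or batches that reuse matrices \cite{FCSA}.

\subsection{Layering}
A CSA code pays for interference on every product that it delivers. However, its shares can also be used to compute linear combinations of the products, and then the interference is proportional to the number of combinations. We therefore deliver most products through short Polynomial codes, each placed on only a few servers, and repair the remaining ones with parity checks computed from the CSA shares. Table \ref{tab:summary} summarizes the outcome.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|}
\hline
Code & Excess download $D-1$\\
\hline
LCC \cite{LCC}, subcubic batch codes \cite{Cubic} & about $1$ or more\\
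CSA and GCSA \cite{CSA} & at least $1/(2U)$\\
{\bf Layered CSA} and converse, $\lambda,\mu$ fixed & $(1-\rho)^{wU}\,U^{\pm\cO(1)}$\\
{\bf Layered CSA} and converse, $\lambda,\mu\ge U^2$ & $\exp(-cU^2\pm\cO(U))$\\
\hline
\end{tabular}
\caption{\it Excess download at upload cost $U$, for a fixed ratio $\rho=R/S$ and large $S$. Here $w=2\lambda\mu/(\lambda+\mu)$, and $c$ is defined in \eqref{eq:Lambda}.}
\label{tab:summary}
\end{table}

Repairing the residual erasures of a sparse code with a few parity checks is the principle of Raptor codes \cite{Raptor} and of batched sparse codes \cite{BATS}. Sparse and Raptor-like codes have been used for a single matrix product in \cite{Sparse,FR}. In the batch problem the parity checks cannot be obtained by precoding the inputs, because precoding creates the unwanted products $\bA_l\bB_{l'}$. This is the role of CSA in our construction. Our choice of mixing coefficients follows algebraic network coding \cite{KM}.

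Earlier converses bound the recovery threshold for a prescribed server task \cite{Poly,EP,LCC}, or the download under secrecy constraints \cite{SDMM,HSS}. Ours uses conditionally independent copies, a device due to Zhang and Yeung \cite{ZY}. It leads to a bilinear analogue of the storage allocation problem studied by Leong, Dimakis and Ho \cite{LDH}.

Section \ref{sec:problem} states the problem. Sections \ref{sec:layered}--\ref{sec:nlinear} present the four results, and Section \ref{sec:conclusion} concludes.

{\it Notation:} We write $[N]=\{1,\dots,N\}$, $x^+=\max(x,0)$, and $Y_J=(Y_s)_{s\in J}$. The set $J\cup\{s\}$ is written $J+s$. The vector of entries of a matrix $\mathbf X$ is $\vect\mathbf X$.

\section{Problem Statement}\label{sec:problem}

We use the model of \cite{CSA} over a finite field $\F$ with $q$ elements. Let $\bA=(\bA_l)_{l\in[L]}$, $\bB=(\bB_l)_{l\in[L]}$, and $\bC=(\bA_l\bB_l)_{l\in[L]}$. Server $s\in[S]$ receives a function $\widetilde A^s$ of $\bA$ and a function $\widetilde B^s$ of $\bB$. It returns a function $Y_s$ of these two shares. Shares and responses are vectors over $\F$ of fixed lengths, denoted by $|\cdot|$. For every input and every $\cR\subset[S]$ with $|\cR|=R$, the responses $Y_\cR$ must determine $\bC$. The costs are
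\[
U_A=\frac{\sum_s|\widetilde A^s|}{L\lambda\kappa},\qquad
U_B=\frac{\sum_s|\widetilde B^s|}{L\kappa\mu},\qquad
D=\max_{|\cR|=R}\frac{\sum_{s\in\cR}|Y_s|}{L\lambda\mu}.
\]
The upload cost of a code is the average $(U_A+U_B)/2$.

Fix $S,R,\lambda,\mu,\F$. Let $D_\kappa(U)$ be the infimum of $D$ over all batch sizes and all codes with upload cost at most $U$, and define
\[
D^*(U)=\liminf_{\kappa\to\infty}D_\kappa(U).
\]
Some condition on $\kappa$ is needed in a converse for unrestricted codes. If $\kappa(\lambda+\mu)<\lambda\mu$, the user can achieve $D<1$ by downloading the inputs \cite{CSA,SDMM}.

No such condition is needed for \emph{bilinear} codes, meaning codes with linear encoders, bilinear responses and linear decoders. Indeed, a bilinear code for inner dimension $\kappa$ gives a code with the same costs for inner dimension $j\kappa$. We encode the $j$ blocks of the inner dimension separately and let each server add its $j$ responses. Hence
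\begin{equation}\label{eq:bilinear}
\text{every bilinear code with upload cost at most $U$ has }D\ge D^*(U),\text{ for every }\kappa.
\end{equation}
All our upper bounds on $D^*$ are attained by bilinear codes that exist for every $\kappa$. So every estimate of $D^*$ below also holds for the best bilinear code at any given $\kappa$, for instance when $\lambda=\kappa=\mu$.

Finally, define
\[
w=\frac{2\lambda\mu}{\lambda+\mu}\geq 1,\qquad
\pi(d)=\binom{S-d}{R}\Big/\binom SR\quad(d=0,1,\dots,S).
\]
Thus $\pi(d)$ is the probability that a random $R$-set misses $d$ given servers. We extend $\pi$ to $[0,\infty)$ by linear interpolation, with $\pi(x)=0$ for $x\ge S$. The differences $\pi(d)-\pi(d+1)=\binom{S-d-1}{R-1}/\binom SR$ are nonnegative and nonincreasing, so $\pi$ is nonincreasing and convex.

\section{Layered CSA Codes for CDBMM}\label{sec:layered}

\subsection{Layered CSA Codes: Main Result}

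\begin{theorem}\label{thm:layered}
Let $R\le S$, $1\le K_c\le(R+1)/2$, $0\le d\le S$ and $m,n\ge1$ be integers, and let $|\F|\ge S+R-K_c+1$. Let $\epsilon$ be the probability that a uniformly random $d$-subset of $[S]$ contains fewer than $mn$ elements of $[R]$. For all $\lambda,\kappa,\mu$, and a batch size that does not depend on $\kappa$, there is a bilinear code with
\begin{align*}
\text{Recovery Threshold:}&&&\text{at most }R,\\
\text{Upload Cost:}&&(U_A,U_B)&=\Big(\frac S{K_c}+d\,a_m,\ \frac S{K_c}+d\,b_n\Big),\\
\text{Download Cost:}&&D&\le1+\epsilon\,\frac{K_c-1}{R-K_c+1}.
\end{align*}
In particular, for $m=n=1$ we have $U_A=U_B=S/K_c+d$ and $\epsilon=\pi(d)$.
\end{theorem}

\subsection{Observations}\label{sec:obs}
\begin{enumerate}
\item Setting $d=0$ gives the costs in \eqref{eq:csa}. For $m=n=1$, we may also use any rational $d\in[0,S]$, by splitting the batch between $\lfloor d\rfloor$ and $\lceil d\rceil$. Taking $K_c=\lceil R/2\rceil$ gives
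\begin{equation}\label{eq:upper}
D^*(U)-1\le\pi(U-2S/R)\qquad(U\ge2S/R,\ |\F|\geq 2S).
\end{equation}

\item Every CSA code with $K_c\ge2$ and $(\ell-1)K_c\ge4$ is strictly improved, at the same $S$, $R$ and $U$. To see this, use Theorem \ref{thm:layered} with group size $K_c+1$, $m=n=1$ and $d=S/K_c-S/(K_c+1)$. Since $\pi(d)\le e^{-dR/S}$, it suffices to show that $h(K_c+1)<h(K_c)$, where
\[
h(x)=\frac Rx+\ln\frac{x-1}{R-x+1}.
\]
We have $h'(x)<0$ whenever $R>2x+1/(x-1)$. This holds on $[K_c,K_c+1]$, because $R\ge2K_c+3$.

\item The gain is substantial at small upload costs. For $S=300$ and $R=250$, one of the settings considered in \cite{CSA}, the choice $K_c=125$, $m=n=1$, $d=0,1,2,3$ gives the following values.
\begin{center}
\begin{tabular}{|l|cccc|}
\hline
Upload cost $U$ & $2.4$ & $3.4$ & $4.4$ & $5.4$\\
\hline
$D$ for CSA codes, at least & $1.98$ & $1.54$ & $1.37$ & $1.28$\\
$D$ for Layered CSA codes & $1.984$ & $1.164$ & $1.027$ & $1.004$\\
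\hline
\end{tabular}
\end{center}

\item For $m=n=1$ each server multiplies $UL/S$ pairs of matrices, the same number as in a CSA code with upload cost $U$. The remaining work of the servers and of the user consists of linear maps whose sizes do not depend on $\kappa$.

\item Over large fields, a batch of size $\cO(S^2/\eta^2)$ achieves the stated download cost to within $\eta$. See the remark after the proof.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:layered}}

Put $M=R-K_c+1$, so that $M\ge K_c$. Fix distinct elements $f_1,\dots,f_M,\alpha_1,\dots,\alpha_S$ of $\F$. We need the Cauchy--Vandermonde property used in \cite{CSA}: the values of
\begin{equation}\label{eq:cv}
\sum_{k\in[M]}\frac{\mathbf z_k}{f_k-\alpha}+\sum_{i=0}^{K_c-2}\alpha^i\,\mathbf I_i
\end{equation}
at any $R$ of the points $\alpha_s$ determine $\mathbf z_1,\dots,\mathbf z_M$. This holds because multiplication by $\prod_k(f_k-\alpha)$ turns \eqref{eq:cv} into a polynomial of degree less than $R$. We begin with an example.

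\subsubsection{$S=10$, $R=5$, $K_c=3$, $d=m=n=1$}
Split $L=30$ pairs into ten groups $g\in[10]$ of three pairs, all with the poles $f_1,f_2,f_3$. Server $s$ receives the shares \eqref{eq:shares} of every group at $\alpha_s$, and it receives group $s$ uncoded. So $U=13/3$. It returns the three products of group $s$, and the five matrices
\[
\sum_{g\in[10]}\alpha_g^{j-1}\,\widetilde A_g(\alpha_s)\widetilde B_g(\alpha_s),\qquad j\in[5].
\]
By \eqref{eq:align} and \eqref{eq:cv}, any five responses give $\sum_g\alpha_g^{j-1}\bA_{g,k}\bB_{g,k}$ for all $j\in[5]$ and $k\in[3]$. Five of the groups are known directly, and the other five follow by solving Vandermonde systems. Thus $D=40/30=4/3$. Time sharing between CSA codes gives $17/12$ at this upload cost.

\subsubsection{Arbitrary $(S,R,K_c,d,m,n)$}

{\it Arranging the batch.} A \emph{placement} is an injection $\varphi:[d]\to[S]$. Let $\Pi$ be the set of placements. For every $g=(i,\varphi)\in[M]\times\Pi$ there is one group of $K_c$ pairs $(\bA_{g,k},\bB_{g,k})$, indexed by $k\in\{i,\dots,i+K_c-1\}$ modulo $M$. We write $k\in g$ for these indices and put $\bC_{g,k}=\bA_{g,k}\bB_{g,k}$. The pair $(g,k)$ has pole $f_k$ and placement $\varphi$.

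The batch size is $L=K_cM|\Pi|$. The pairs with pole $f_k$ form \emph{class} $k$. Each class contains exactly $K_c$ pairs of each placement, and at most one pair from each group.

\medskip
{\it Shares.} In the \emph{CSA layer}, server $s$ receives the shares \eqref{eq:shares} of every group at $\alpha_s$. In the \emph{sparse layer}, for every pair with placement $\varphi$ and every position $p\in[d]$, server $\varphi(p)$ receives the shares \eqref{eq:poly} at $\alpha_p$. This gives the stated upload costs.

\medskip
{\it What the sparse layer delivers.} Each server multiplies its sparse shares. Let $\mathbf v_s$ be the vector of all resulting entries at server $s$. The entries computed for a given pair at a given position are linear forms in the entries of that pair's product. These forms are the same for all pairs. For each $\mathcal Z\subset[d]$, fix a maximal linearly independent subfamily of the forms at the positions in $\mathcal Z$, and let $r(\mathcal Z)$ be its size. Then $r(\mathcal Z)=\lambda\mu$ whenever $|\mathcal Z|\ge mn$.

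For an $R$-set $\cR$, put
\[
\epsilon_0=1-\frac1{|\Pi|\lambda\mu}\sum_{\varphi\in\Pi}r(\varphi^{-1}(\cR))\le\epsilon .
\]
By symmetry, $\epsilon_0$ does not depend on $\cR$. For a pair with placement $\varphi$, call an entry \emph{essential for $\cR$} if it belongs to the subfamily fixed for $\varphi^{-1}(\cR)$. The permutations of $[S]$ that preserve $\cR$ act on $\Pi$ without changing $\varphi^{-1}(\cR)$, and they are transitive on $\cR$. Hence every server in $\cR$ holds the same number
\[
y=(1-\epsilon_0)L\lambda\mu/R
\]
of essential entries. Let $N_{g,k}\subset\F^{\lambda\mu}$ be the common kernel of the essential forms of the pair $(g,k)$. All placements occur equally often in each class, so for every $k$,
\begin{equation}\label{eq:t}
\sum_{g\ni k}\dim N_{g,k}=t,\qquad\text{where }t=\epsilon_0L\lambda\mu/M .
\end{equation}
In particular, $y$ and $t$ are integers that do not depend on $\cR$.

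\medskip
{\it Responses.} Let $\mathbf G_s$ be matrices with $y$ rows, and let $\mathbf H_g$ be $t\times\lambda\mu$ matrices, all to be chosen below. Server $s$ returns
\[
Y_s=\Big(\mathbf G_s\mathbf v_s,\ \ \sum_g\mathbf H_g\vect\big(\widetilde A_g(\alpha_s)\widetilde B_g(\alpha_s)\big)\Big).
\]
The download cost is
\[
D=\frac{R(y+t)}{L\lambda\mu}=1-\epsilon_0+\frac{\epsilon_0R}M=1+\epsilon_0\frac{K_c-1}M .
\]
By \eqref{eq:align}, the second component of $Y_s$ has the form \eqref{eq:cv} at $\alpha=\alpha_s$, with
\[
\mathbf z_k=\sum_{g\ni k}c_{g,k}\mathbf H_g\vect\bC_{g,k},\qquad c_{g,k}\ne0 .
\]
So the responses of $\cR$ give the image of $\bC$ under the linear map
\begin{equation}\label{eq:map}
\bC\longmapsto\big((\mathbf G_s\mathbf v_s)_{s\in\cR},\ (\mathbf z_k)_{k\in[M]}\big).
\end{equation}
Since $Ry+Mt=L\lambda\mu$, this map is given by a square matrix.

\medskip
{\it Choosing the coefficients.} Fix $\cR$. We claim that the determinant of \eqref{eq:map} is a nonzero polynomial in the entries of the $\mathbf G_s$ and $\mathbf H_g$. Let each $\mathbf G_s$, $s\in\cR$, select the essential entries of server $s$. The first part of \eqref{eq:map} then has kernel $\bigoplus_{g,k}N_{g,k}$.

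By \eqref{eq:t}, the restriction of $\mathbf z_k$ to $\bigoplus_{g\ni k}N_{g,k}$ is a $t\times t$ matrix. Each summand is multiplied by its own matrix $\mathbf H_g$, so this restriction is invertible for some choice of the $\mathbf H_g$. Its determinant is therefore a nonzero polynomial. The product of these $M$ determinants is also nonzero. At any point where this product does not vanish, \eqref{eq:map} is injective. This proves the claim.

The product of the determinants of \eqref{eq:map} over all $\cR$ is thus a nonzero polynomial of degree at most $\binom SRL\lambda\mu$. If $q$ exceeds this degree, we choose a point over $\F$ at which it does not vanish, and the code is complete.

Otherwise, choose such a point over an extension field $\F_{q^e}$, and take $e$ batches, each encoded over $\F$ as above. Using a basis of $\F_{q^e}$ over $\F$, each server combines its $e$ corresponding computed entries into one element of $\F_{q^e}$ before it applies $\mathbf G_s$ and $\mathbf H_g$. All relations above between computed entries, products and interference terms are $\F$-linear, so they persist. The normalized costs are unchanged, and the code is bilinear over $\F$. This completes the proof of Theorem \ref{thm:layered}. \qed

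\medskip
{\it Remark (shorter batches):} Let $L$ be a multiple of $K_cM$, use $L/(K_cM)$ groups for each $i\in[M]$, and give each pair an independent uniform placement. For fixed $\cR$, the number of essential entries at a server and the left side of \eqref{eq:t} are sums of independent variables in $[0,\lambda\mu]$. Their means are $(1-\epsilon_0)L\lambda\mu/R$ and $\epsilon_0L\lambda\mu/M$.

Let $0<\eta\le1$. By Chernoff's bound, these sums exceed their means by $\eta L\lambda\mu/R$ and $\eta L\lambda\mu/M$, respectively, with probability at most $e^{-\eta^2L/(3R)}$ each. There are at most $2S\cdot2^S$ such events, so all of them can be avoided with $L=\cO(S^2/\eta^2)$. Define $y$ and $t$ as the largest values of the respective sums. The same argument, with maximal minors in place of determinants, makes \eqref{eq:map} injective for all $\cR$. Since $R<2M$, the download cost grows by at most $3\eta$.

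\section{A Converse for Arbitrary Codes}\label{sec:converse}

\subsection{Converse: Main Result}

\begin{theorem}\label{thm:converse}
For all $S\ge R$, all $\lambda,\mu$, every finite field, and $u=UR/S\ge1$,
\[
D^*(U)-1\ \ge\ \frac{\pi(wU+S/R)}{4wu^2}.
\]
In particular, for $\lambda=\mu=1$, $u\ge2$ and $|\F|\geq2S$,
\[
\frac{\pi(U+S/R)}{4u^2}\ \le\ D^*(U)-1\ \le\ \pi(U-2S/R).
\]
\end{theorem}

The theorem follows from a reduction to a problem about a single product. We use this reduction again in Section \ref{sec:exponent}.

\begin{lemma}\label{lem:reduction}
Let $j_0\in[R]$. There exist a random set $J\subset[S]$ with $|J|<j_0$, and random numbers $a,a_s\in\{0,\frac1\lambda,\dots,1\}$ and $b,b_s\in\{0,\frac1\mu,\dots,1\}$ for $s\notin J$, such that
\begin{equation}\label{eq:budget}
\E(a+b)\le\frac{(j_0-1)U}S,\qquad\E\sum_{s\notin J}(a_s+b_s)\le2U,
\end{equation}
and
\begin{equation}\label{eq:reduction}
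D^*(U)-1\ge\frac{j_0}R\,\E\Big((1-a)(1-b)-\sum_{s\in\cR\setminus J}a_sb_s\Big)^+ .
\end{equation}
Here, conditionally on all the other variables, $\cR$ is uniform among the $R$-sets that contain $J$.
\end{lemma}

In this section the subscript $s$ in $a_s,b_s$ refers to a server. These variables are unrelated to the constants $a_m,b_n$ of Section \ref{sec:poly}.

\subsection{Observations}
\begin{enumerate}
\item Informally, $a$ and $b$ are the fractions of the rows of $\bA_l$ and of the columns of $\bB_l$ that the servers in $J$ jointly know. The increments due to server $s$ are $a_s$ and $b_s$. The lemma says that whatever is not covered by the rectangles of area $a_sb_s$ must be paid for with interference.

\item For $\lambda=\mu=1$, the choice $j_0=1$ in \eqref{eq:jensen} below gives $D^*(U)-1\ge\pi(U)/R$. Conversely, when $m=n=1$ and $d=S-R+1$, the construction of Section \ref{sec:layered} has $t=0$, and its CSA layer can be omitted. So, for $|\F|\geq 2S$, we have $D^*(U)=1$ if and only if $U\ge S-R+1$.
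\end{enumerate}

\subsection{Proof of Lemma \ref{lem:reduction}}

If $D^*(U)\ge2$, take $J=\emptyset$ and all the numbers equal to zero. Otherwise, consider a sequence of codes with $\kappa\to\infty$, upload cost at most $U$, $D\le2$ and $D\to D^*(U)$. The batch size may vary arbitrarily along the sequence.

Let $\bA$ and $\bB$ be independent and uniform, and measure entropy in base $q$. Put $\nu=L\lambda\mu$ and $r=\lfloor\sqrt\kappa\rfloor$. In this proof, the constants in $\cO(\cdot)$ depend only on $S,\lambda,\mu$. In particular $|Y_s|=\cO(L)$ for all $s$.

\subsubsection{The rows and columns known to a set of servers}
For each $J\subset[S]$, draw $r$ copies $\bA^{J,1},\dots,\bA^{J,r}$ from the conditional distribution of $\bA$ given $\widetilde A^J=(\widetilde A^s)_{s\in J}$. All copies are conditionally independent given $\bA$. Let $\mathcal A$ consist of $\bA$ and all its copies.

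Let $W_l(J)\subset\F^\kappa$ be the span of the rows of the matrices $\bA_l^{I,k}$, over $I\subset J$ and $k\in[r]$. Define
\[
P_l(J)=\{v\in\F^\lambda:\ v^{\mathsf T}\bA_l\in W_l(J)\}.
\]
This is a random subspace of $\F^\lambda$, and it increases with $J$. Define $\mathcal B$ and $Q_l(J)\subset\F^\mu$ in the same way from the columns of $\bB$, with $\mathcal B$ independent of $\mathcal A$.

Let $\Theta_A$ be the list of all $P_l(J)$, let $\Theta_B$ be the list of all $Q_l(J)$, and put $\Theta=(\Theta_A,\Theta_B)$. Each list takes at most $q^{\cO(L)}$ values.

The copies indexed by subsets of $J$ depend on $\bA$ only through $\widetilde A^J$. So their mutual information with $\bA$ is at most $\sum_{s\in J}|\widetilde A^s|$. Given these copies, we can describe $\bA_l$ by three items:
\begin{itemize}
\item the subspace $P_l(J)$, using $\cO(1)$ symbols;
\item the vectors $v^{\mathsf T}\bA_l\in W_l(J)$ for $v$ in a basis of $P_l(J)$, using $\cO(r)$ symbols;
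\item a further $\lambda-\dim P_l(J)$ rows, using $\kappa$ symbols each.
\end{itemize}
Since $H(\bA)=L\lambda\kappa$, it follows that
\begin{equation}\label{eq:storage}
\kappa\sum_l\E\dim P_l(J)\le\sum_{s\in J}|\widetilde A^s|+\cO(Lr).
\end{equation}
The analogous bound holds for $Q_l(J)$.

\subsubsection{What a set of servers reveals about the products}
Identify $\bigoplus_l\F^\lambda\otimes\F^\mu$ with the space of linear forms in the $\nu$ entries of $\bC$. For a subspace $\cG$, let $\cG(\bC)$ denote the values of its forms at $\bC$. For a subspace $\cG$ that is a function of $\Theta$, define
\[
\Phi_J(\cG)=\E\codim\cG-H(\bC\mid\cG(\bC),Y_J,\Theta)\ \geq 0 .
\]
Put $\cG_J=\bigoplus_lP_l(J)\otimes Q_l(J)$. The next lemma says that $Y_J$ reveals almost nothing about $\bC$ beyond $\cG_J(\bC)$.

\begin{lemma}\label{lem:info}
If $\cG$ is a function of $\Theta$ and $\cG\supset\cG_J$, then $\Phi_J(\cG)=\cO(L/r)$.
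\end{lemma}

\begin{proof}
We first treat the subspace $\cG^A=\bigoplus_lP_l(J)\otimes\F^\mu$. Let $T=(Y_J,\Theta_B)$. When $\widetilde A^J=x$, we have $T=T_x$ for a function $T_x$ of $\mathcal B$, and $H(T_x)=\cO(L)$.

For a fixed tuple $V=(V_l)_{l\in[L]}$ of subspaces of $\F^\kappa$, let $V(\bB)$ be the collection of all $v\bB_l$ with $v\in V_l$ and $l\in[L]$. Define
\[
F_x(V)=I(T_x;V(\bB))=\mu\sum_l\dim V_l-H(V(\bB)\mid T_x).
\]
The function $F_x$ is increasing, and $0\le F_x\le H(T_x)$. Dimension is modular and conditional entropy is submodular, so
\begin{equation}\label{eq:super}
F_x(V)-F_x(V\cap V')\le F_x(V+V')-F_x(V').
\end{equation}

Now let $V$ be the tuple of row spaces of $\bA$, and let $V^k$ be that of $\bA^{J,k}$. Write $V^{<k}=V^1+\dots+V^{k-1}$ and $F=F_{\widetilde A^J}$. By \eqref{eq:super} and telescoping,
\[
\sum_{k=1}^r\big(F(V^k)-F(V^k\cap V^{<k})\big)\le F(V^1+\dots+V^r)=\cO(L).
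\]
Given $\widetilde A^J$, the tuples $V,V^1,\dots,V^r$ are i.i.d. We may therefore replace $V^k$ by $V$ in the expectation of the $k$th term. Since $V^{<k}\subset W(J)$ and $F$ is increasing, we obtain
\begin{equation}\label{eq:copy}
\E\big(F(V)-F(V\cap W(J))\big)=\cO(L/r).
\end{equation}

Given $\mathcal A$, the variable $\bC$ is equivalent to $V(\bB)$, and $\cG^A(\bC)$ is equivalent to $(V\cap W(J))(\bB)$. As $\mathcal A$ and $\mathcal B$ are independent, the left side of \eqref{eq:copy} equals $I(T;\bC\mid\cG^A(\bC),\mathcal A)$. Also $\F^\lambda/P_l(J)\cong V_l/(V_l\cap W_l(J))$, which gives
\[
H(\bC\mid\cG^A(\bC),\mathcal A)=\E\codim\cG^A .
\]
Since $(Y_J,\Theta)$ is a function of $(T,\mathcal A)$,
\[
H(\bC\mid\cG^A(\bC),Y_J,\Theta)\ge H(\bC\mid\cG^A(\bC),T,\mathcal A)\ge\E\codim\cG^A-\cO(L/r).
\]
Thus $\Phi_J(\cG^A)=\cO(L/r)$. By symmetry, the same holds for $\cG^B=\bigoplus_l\F^\lambda\otimes Q_l(J)$.

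Finally, we can write
\[
\Phi_J(\cG)=\nu-H(\bC\mid Y_J,\Theta)-\E\dim\cG+H(\cG(\bC)\mid Y_J,\Theta).
\]
This shows that $\Phi_J$ is submodular. It is also nonincreasing in $\cG$, because each additional form adds at most one unit of entropy. Since $\Phi_J\ge0$ and $\cG^A\cap\cG^B=\cG_J$,
\[
\Phi_J(\cG)\le\Phi_J(\cG_J)\le\Phi_J(\cG^A)+\Phi_J(\cG^B)=\cO(L/r).\qedhere
\]
\end{proof}

\subsubsection{Uncovered forms cost interference}
Fix $J\subsetneq\cR$ with $|\cR|=R$, and let $\cG=\sum_{s\in\cR\setminus J}\cG_{J+s}$. This space contains $\cG_J$. For $s\in\cR\setminus J$, Lemma \ref{lem:info} gives
\[
I(Y_s;\bC\mid\cG(\bC),Y_J,\Theta)=\Phi_{J+s}(\cG)-\Phi_J(\cG)\le\cO(L/r).
\]
We now use Lemma \ref{lem:info} once more, then the fact that $Y_\cR$ determines $\bC$, and then the last display:
\begin{align}
\E\codim\cG&\le H(\bC\mid\cG(\bC),Y_J,\Theta)+\cO(L/r)\notag\\
&\le\sum_{s\in\cR\setminus J}H(Y_s\mid\cG(\bC),Y_J,\Theta)+\cO(L/r)\notag\\
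&\le\sum_{s\in\cR\setminus J}H(Y_s\mid Y_J,\bC)+\cO(L/r).\label{eq:cost}
\end{align}

Choose a uniformly random ordering $s_1,\dots,s_S$ of the servers, independent of everything else. Put $J_j=\{s_1,\dots,s_j\}$ and $\cR=J_R$. Let $\gamma_j$ be the average over orderings of $H(Y_{s_{j+1}}\mid Y_{J_j},\bC)$. Let $\epsilon_j$ be the average of $\E\codim\cG/\nu$ for $J=J_j$. Averaging \eqref{eq:cost} gives
\[
\nu\epsilon_j\le R\gamma_j+\cO(L/r)\qquad(0\le j<R).
\]
By the chain rule, $\sum_{j<R}\gamma_j$ is the average of $H(Y_\cR\mid\bC)=H(Y_\cR)-H(\bC)$. Here $H(Y_\cR)\le D\nu$. Also $H(\bC)\ge H(\bC\mid\bA)\ge\nu(1-q^{\lambda-\kappa})$, because $\bA_l$ has rank $\lambda$ with probability at least $1-q^{\lambda-\kappa}$. Therefore
\begin{equation}\label{eq:sum}
D-1\ge\frac1R\sum_{j<j_0}\epsilon_j-\cO(\kappa^{-1/2}).
\end{equation}

\subsubsection{Passing to a single product}
Choose $j\in\{0,\dots,j_0-1\}$ and $l\in[L]$ uniformly and independently. Put $J=J_j$ and
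\[
a=\frac{\dim P_l(J)}\lambda,\qquad a_s=\frac{\dim P_l(J+s)-\dim P_l(J)}\lambda .
\]
Define $b,b_s$ in the same way from $Q_l$ and $\mu$. Conditionally on these variables and $J$, the set $\cR$ is uniform among the $R$-sets containing $J$.

Project the $l$th summand of $\cG$ to $(\F^\lambda/P_l(J))\otimes(\F^\mu/Q_l(J))$. This space has dimension $\lambda\mu(1-a)(1-b)$, and the image of $P_l(J+s)\otimes Q_l(J+s)$ has dimension $\lambda\mu a_sb_s$. Hence
\[
\frac1{j_0}\sum_{j<j_0}\epsilon_j\ge\E\Big((1-a)(1-b)-\sum_{s\in\cR\setminus J}a_sb_s\Big)^+ .
\]

For fixed $j$, let $p_j$ be the mean of $\dim P_l(J_j)/\lambda+\dim Q_l(J_j)/\mu$. The sequence $p_j$ is nonnegative and nondecreasing. By \eqref{eq:storage}, $p_j\le2jU/S+\cO(\kappa^{-1/2})$. It follows that
\begin{align*}
\E(a+b)&=\frac1{j_0}\sum_{j<j_0}p_j\le\frac{(j_0-1)U}S+\cO(\kappa^{-1/2}),\\
\E\sum_{s\notin J}(a_s+b_s)&=\frac1{j_0}\sum_{j<j_0}(S-j)(p_{j+1}-p_j)\le\frac{Sp_{j_0}}{j_0}\le2U+\cO(\kappa^{-1/2}).
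\end{align*}
The tuple $(J,a,b,(a_s,b_s)_{s\notin J})$ ranges over a finite set that does not depend on $L$ or $\kappa$. Pass to a subsequence along which its distribution converges. Together with \eqref{eq:sum}, this proves Lemma \ref{lem:reduction}. \qed

\subsection{Proof of Theorem \ref{thm:converse}}
Apply Lemma \ref{lem:reduction}, and suppose that $\tau=(j_0-1)U/S<1$. Let $X$ be the number of servers $s\notin J$ with $a_sb_s\ne0$. Each of them has $a_s+b_s\ge1/\lambda+1/\mu=2/w$, so $\E X\le wU$.

The conditional probability that $\cR$ contains none of these servers is
\[
\binom{S-R}X\Big/\binom{S-|J|}X\ \ge\ \binom{S-R}X\Big/\binom{S}X\ =\ \pi(X).
\]
The weight $\omega=(1-a)(1-b)$ lies in $[0,1]$ and has mean at least $1-\tau$. Apply Jensen's inequality to the convex nonincreasing function $\pi$, under the measure weighted by $\omega$. This gives
\begin{equation}\label{eq:jensen}
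D^*(U)-1\ge\frac{j_0}R\,\E\big(\omega\,\pi(X)\big)\ge\frac{j_0}R(1-\tau)\,\pi\Big(\frac{wU}{1-\tau}\Big).
\end{equation}
Take $j_0=\lceil R/(2wu^2)\rceil$. Then $\tau\le1/(2wu)\le1/2$, and
\[
\frac{wU}{1-\tau}\le wU(1+2\tau)\le wU+\frac SR .
\]
This proves the lower bound. The upper bound is \eqref{eq:upper}. \qed

\section{The Optimal Download Exponent}\label{sec:exponent}

\subsection{Optimal Exponent: Main Result}
Fix $\rho\in(0,1)$, put $\sigma=1-\rho$, and define
\begin{equation}\label{eq:Lambda}
\Lambda(t)=-\ln(\sigma+\rho e^{-t}),\qquad c=\max_{t>0}\frac{\Lambda(t)^2}{4t}.
\end{equation}
The exponent is
\begin{equation}\label{eq:E}
\cE(U)=\max\Big\{\frac{2U}{a+b}\,\Lambda(\theta ab)-\theta\ :\ \lambda a\in[\lambda],\ \mu b\in[\mu],\ \theta\ge0\Big\}.
\end{equation}

\begin{theorem}\label{thm:exponent}
For each $\rho\in(0,1)$ there is a function $S_0(U)$ with the following property. As $U\to\infty$, uniformly over $S\ge S_0(U)$, $R=\lceil\rho S\rceil$, all $\lambda,\mu$, and all finite fields with $|\F|\ge2S$,
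\[
\ln\frac1{D^*(U)-1}=\cE(U)+\cO(U)\qquad\text{and}\qquad\ln\frac1{D^*(U)-1}=(1+o(1))\,\cE(U).
\]
More explicitly,
\[
\ln\frac1{D^*(U)-1}=
\begin{cases}
wU\ln(1/\sigma)+\cO_{\lambda,\mu}(\ln U)&\text{if $\lambda,\mu$ are fixed},\\[2pt]
(1+o(1))\,wU\ln(1/\sigma)&\text{if }w/U\to0,\\[2pt]
cU^2+\cO(U+U^3/w)&\text{if }w\ge U.
\end{cases}
\]
Layered CSA codes attain these exponents.
\end{theorem}

\subsection{Observations}
\begin{enumerate}
\item With many servers, CSA codes need upload cost about $1/(\rho\delta)$ to reach $D\le1+\delta$. For fixed $\lambda,\mu$, the least possible upload cost is
\[
\frac{\ln(1/\delta)}{w\ln(1/\sigma)}+\cO(\ln\ln(1/\delta)).
\]
For sufficiently large $\lambda,\mu$ it is
\[
\sqrt{\ln(1/\delta)/c}+\cO(1).
\]

\item The quadratic exponent has a simple source. A Polynomial code with $m=n$ can be spread over about $mU$ servers, and it needs only $m^2$ of them. The best $m$ is proportional to $U$, provided that the matrices have enough rows and columns.

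\item By \eqref{eq:bilinear}, no bilinear code has a better exponent, for any $\kappa$. In particular, partitioning the inner dimension and using fast matrix multiplication cannot improve it.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:exponent}}
Throughout the proof $U$ is large, and constants depend only on $\rho$ unless stated otherwise. The function $\Lambda$ is increasing and concave, with $\Lambda(0)=0$ and
\[
\Lambda(t)\le\min\{t,\ \ln(1/\sigma),\ 2\sqrt{ct}\}.
\]
Taking $a=b=\theta=1$ in \eqref{eq:E} shows that $\cE(U)>0$. So a maximizer $(a,b,\theta)$ satisfies $\theta<2U\Lambda(\theta ab)/(a+b)$. The three bounds on $\Lambda$, together with $2\sqrt{ab}\le a+b$, give respectively
\begin{equation}\label{eq:facts}
\frac{2U}{a+b}\le U^2,\qquad\theta(a+b)=\cO(U),\qquad\theta\le4cU^2 .
\end{equation}
They also give
\begin{equation}\label{eq:Eupper}
\cE(U)\le\min\{cU^2,\ wU\ln(1/\sigma)\}.
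\end{equation}

\subsubsection{Achievability}
Put $U'=U-2/\rho$, and require $S_0(U)\ge U^2$. Let $m,n\ge1$ and $0\le d\le U^2$ be integers with $d(a_m+b_n)\le2U'$, and let $t\ge0$. We claim that
\begin{equation}\label{eq:Psi}
\min\Big\{\ln\frac1{D^*(U)-1},\ \cE(U)\Big\}\ge\Psi,\qquad\text{where }\Psi=d\Lambda(t)-tmn .
\end{equation}
For $\cE(U)$, use the point $(a_m,b_n,t/(a_mb_n))$ in \eqref{eq:E}, and note that $a_mb_n\ge1/(mn)$.

For $D^*$, apply Theorem \ref{thm:layered} with $K_c=\lceil R/2\rceil$. The upload cost is at most $U$, and $D-1\le\epsilon=\Pr(Z<mn)$, where $Z$ is hypergeometric. By Hoeffding \cite[Theorem 4]{Hoeffding}, the mean of a convex function of a sum sampled without replacement is at most its mean under sampling with replacement. Since $R/S\ge\rho$, this gives $\E e^{-tZ}\le e^{-d\Lambda(t)}$. Markov's inequality then gives $\epsilon\le e^{-\Psi}$, which proves \eqref{eq:Psi}.

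Now let $(a,b,\theta)$ maximize \eqref{eq:E}, and choose
\[
m=\lceil1/a\rceil,\qquad n=\lceil1/b\rceil,\qquad d=\lfloor2U'/(a+b)\rfloor,\qquad t=\theta ab .
\]
Since $\lambda a$ and $\mu b$ are integers, $a_m\le a$ and $b_n\le b$. By \eqref{eq:facts} and \eqref{eq:Eupper}, we have $d\le U^2$ and
\begin{align*}
tmn&\le\theta(1+a)(1+b)=\theta+\cO(U),\\
d\Lambda(t)&\ge\frac{U'}U(\cE(U)+\theta)-\ln\frac1\sigma=\cE(U)+\theta-\cO(U).
\end{align*}
Hence $\ln\frac1{D^*(U)-1}\ge\cE(U)-\cO(U)$.

\subsubsection{Converse}
Apply Lemma \ref{lem:reduction} with $j_0=\lceil S/(2U^2(U+1))\rceil$. Then $j_0\le R$ and $\E(a+b)\le1/(2U(U+1))$. By Markov's inequality, with probability at least $1/(2(U+1))$ we have both
\begin{equation}\label{eq:good}
a+b\le\frac1U\qquad\text{and}\qquad\sum_{s\notin J}(a_s+b_s)\le2(U+1).
\end{equation}
Fix such a realization. Put $x_s=a_sb_s$, so that $\sum_s\sqrt{x_s}\le U+1$.

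Let $\mathcal N=\{s\notin J:\sqrt{x_s}>U^{-2}\}$. Then $|\mathcal N|\le U^2(U+1)$, and the $x_s$ with $s\notin\mathcal N$ sum to at most $2/U$. Thus the positive part in \eqref{eq:reduction} is at least $1/U$ on the event
\begin{equation}\label{eq:event}
X\le1-\frac4U,\qquad\text{where }X=\sum_{s\in\mathcal N}x_s\xi_s\text{ and }\xi_s=\mathbf 1\{s\in\cR\}.
\end{equation}
It remains to show that this event has probability at least $\exp(-\cE(U)-\cO(U))$. The other factors in \eqref{eq:reduction} are bounded below by a fixed power of $1/U$.

First we pass to independent variables. Reveal the $\xi_s$, $s\in\mathcal N$, one at a time. Each equals $1$ with conditional probability at most $\rho'=R/(S-U^2(U+1))$. The event \eqref{eq:event} is decreasing, so its probability is at least its probability for i.i.d.\ Bernoulli$(\rho')$ variables. Choose $S_0(U)$ so large that $\rho'<1$ and
\[
\big((1-\rho')/\sigma\big)^{U^2(U+1)}\ge1/2 .
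\]
Since $\rho'\geq\rho$, we lose at most a factor of $2$ by assuming that the $\xi_s$ are i.i.d.\ Bernoulli$(\rho)$.

We now use Cram\'er's change of measure. For $\theta>0$, put $\Gamma(\theta)=\sum_{s\in\mathcal N}\Lambda(\theta x_s)$. Let $\Pr_\theta$ have density $e^{\Gamma(\theta)-\theta X}$ with respect to the i.i.d.\ law. Under $\Pr_\theta$, the $\xi_s$ are independent Bernoulli$(\Lambda'(\theta x_s))$ variables. By concavity of $\Lambda$, the mean of $\theta X$ satisfies
\[
\chi(\theta):=\sum_{s\in\mathcal N}\theta x_s\Lambda'(\theta x_s)\le\Gamma(\theta)\le2\sqrt{c\theta}\,(U+1).
\]
The variance of $\theta X$ is at most
\[
\sum_{s\in\mathcal N}(\theta x_s)^2\Lambda'(\theta x_s)\le c'\sqrt\theta\,(U+1),\qquad c'=\sup_{t>0}t^{3/2}\Lambda'(t)<\infty .
\]
Put $\delta(\theta)=\big(2c'\sqrt\theta\,(U+1)\big)^{1/2}$, and choose $\theta>0$ such that
\[
\chi(\theta)+\delta(\theta)=(1-4/U)\,\theta .
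\]
Such a $\theta$ exists by continuity, since the left side is larger for small $\theta$ and smaller for large $\theta$. The bound on $\chi$ forces $\theta=\cO(U^2)$, and hence $\delta(\theta)=\cO(U)$.

By Chebyshev's inequality, with $\Pr_\theta$-probability at least $1/2$,
\[
(1-4/U)\theta-2\delta(\theta)\le\theta X\le(1-4/U)\theta .
\]
Returning to the i.i.d.\ law, we obtain
\[
\Pr(X\le1-4/U)\ge\tfrac12\exp\big(\theta-\Gamma(\theta)-\cO(U)\big).
\]

Finally, for $s\in\mathcal N$ the point $(a_s,b_s,\theta)$ is admissible in \eqref{eq:E}. So
\[
\Lambda(\theta x_s)\le\frac{a_s+b_s}{2U}\,(\cE(U)+\theta).
\]
Summing over $s$ and using \eqref{eq:good},
\[
\Gamma(\theta)\le(1+1/U)(\cE(U)+\theta)=\cE(U)+\theta+\cO(U).
\]
This proves $\ln\frac1{D^*(U)-1}\le\cE(U)+\cO(U)$, and with it the first assertion of the theorem.

\subsubsection{Evaluating the exponent}
{\it The case $w\le U$.} Enlarge $S_0(U)$ so that $\pi(k)\ge\sigma^k/2$ for all integers $0\le k\le U^2+1/\rho+1$. Then Theorem \ref{thm:converse} gives
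\begin{equation}\label{eq:smallw}
\ln\frac1{D^*(U)-1}\le wU\ln(1/\sigma)+\cO(\ln U).
\end{equation}
For fixed $\lambda,\mu$, use \eqref{eq:Psi} with $m=\lambda$, $n=\mu$, $d=\lfloor wU'\rfloor$ and $t=\ln U$. This gives $\Psi=wU\ln(1/\sigma)-\cO_{\lambda,\mu}(\ln U)$, which matches \eqref{eq:smallw}.

Next suppose that $w/U\to0$. By symmetry assume $\lambda\le\mu$, so that $\lambda\le w$. Take
\[
m=\lambda,\qquad n=\lceil\sqrt{wU}\rceil,\qquad d=\lfloor2U'/(a_m+b_n)\rfloor .
\]
Then $2/w\le a_m+b_n\le2/w+1/n$. Hence $d=(1-o(1))wU$, while $mn=o(wU)$. If $t\to\infty$ slowly enough, then $\Psi=(1-o(1))wU\ln(1/\sigma)$. By \eqref{eq:Eupper}, \eqref{eq:Psi} and \eqref{eq:smallw}, both $\cE(U)$ and $\ln\frac1{D^*(U)-1}$ equal $(1+o(1))wU\ln(1/\sigma)$.

\medskip
{\it The case $w\ge\eta U$, with $0<\eta\leq1$ fixed.} Take $m=n=\lfloor\beta U\rfloor$, where $\beta=\min\{\eta/2,\Lambda(1)/4\}$. Since $\min(\lambda,\mu)\ge w/2\ge m$, we have $a_m,b_n\le2/m$. With $d=\lfloor mU'/2\rfloor$ and $t=1$, \eqref{eq:Psi} gives
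\[
\cE(U)\ge\big(\beta\Lambda(1)/2-\beta^2-o(1)\big)U^2 .
\]
So the error $\cO(U)$ is $o(\cE(U))$ in this case. Every sequence of parameters with $U\to\infty$ has a subsequence on which $w/U$ either tends to zero or is bounded below. This proves the uniform estimate $(1+o(1))\cE(U)$.

\medskip
{\it The case $w\ge U$.} Let $t$ attain the maximum in \eqref{eq:Lambda}, and put $z=2t/(U\Lambda(t))$. Let $a$ and $b$ be the smallest admissible values in \eqref{eq:E} that are at least $z$, and let $\theta=t/z^2$. Then $a,b\le z+2/w$, so
\[
\cE(U)\ge\frac{U\Lambda(t)}{z+2/w}-\frac t{z^2}\ge\frac{U\Lambda(t)}z-\frac t{z^2}-\frac{2U\Lambda(t)}{wz^2}=cU^2-\cO(U^3/w).
\]
Together with \eqref{eq:Eupper}, this completes the proof of Theorem \ref{thm:exponent}. \qed

\section{Layered $N$-CSA Codes for $N$-linear Batch Computation}\label{sec:nlinear}

\subsection{Layered $N$-CSA Codes: Main Result}
Let $\Omega$ be an $N$-linear map, with $N\ge2$. There are now $N$ sources, one for each argument, and the user wants $\Omega(x_l^{(1)},\dots,x_l^{(N)})$ for all $l\in[L]$. Each upload cost is normalized by the size of that source's batch, and the download cost by the size of the outputs. The $N$-CSA codes of \cite[Theorem 3]{CSA} achieve the costs given by $d=0$ in the following theorem.

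\begin{theorem}\label{thm:nlinear}
Let $K_c\geq1$ and $0\le d\le S$ be integers with $N(K_c-1)+1\le R\le S$, and let $|\F|\ge2S$. For every $N$-linear map, and a suitable batch size, there is a code with
\begin{align*}
\text{Recovery Threshold:}&&&\text{at most }R,\\
\text{Upload Cost for each source:}&&U&=S/K_c+d,\\
\text{Download Cost:}&&D&=1+\pi(d)\,\frac{(N-1)(K_c-1)}{R-(N-1)(K_c-1)}.
\end{align*}
In particular, for $U\ge NS/R$, the infimum of $D-1$ is at most $(N-1)\,\pi(U-NS/R)$.

Conversely, let $\Omega=\langle x^{(1)},x^{(2)}\rangle\,x^{(3)}\cdots x^{(N)}$, with $x^{(1)},x^{(2)}\in\F^\kappa$ and the other arguments in $\F$. Every code for this map with upload costs at most $U$, where $u=UR/S\ge1$, has
\[
D-1\ge\frac{\pi(U+S/R)}{4u^2}-o(1)\qquad\text{as }\kappa\to\infty .
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:nlinear}}
As in \cite{CSA}, encode the $i$th argument within a group as
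\[
\widetilde x^{(i)}(\alpha)=\Delta(\alpha)\sum_k\frac{x_k^{(i)}}{f_k-\alpha}.
\]
This is a polynomial of degree less than $K_c$, and its value at $f_k$ is $c_kx_k^{(i)}$. Therefore
\[
\frac{\Omega(\widetilde x^{(1)}(\alpha),\dots,\widetilde x^{(N)}(\alpha))}{\Delta(\alpha)}
=\sum_k\frac{c_k^{N-1}\,\Omega(x_k^{(1)},\dots,x_k^{(N)})}{f_k-\alpha}+\mathbf I(\alpha),
\]
where $\mathbf I$ is a polynomial of degree less than $(N-1)(K_c-1)$.

Repeat the proof of Theorem \ref{thm:layered} with this identity in place of \eqref{eq:align}, with $M=R-(N-1)(K_c-1)\ge K_c$ poles, and with replication in the sparse layer. Then $\epsilon_0=\pi(d)$ and $D=1-\epsilon_0+\epsilon_0R/M$, as claimed. The choice $K_c=\lceil R/N\rceil$, with the batch split between two adjacent values of $d$, gives the stated bound on the infimum.

For the converse, fix $x_l^{(3)}=\dots=x_l^{(N)}=1$ for all $l$. The code becomes a CDBMM code with $\lambda=\mu=1$, and Theorem \ref{thm:converse} applies. \qed

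\section{Conclusion}\label{sec:conclusion}
Using cross subspace alignment to compute parity checks, on top of a sparse layer without interference, changes the decay of the excess download from $1/U$ to $\exp(-\Theta(U\min\{U,\lambda,\mu\}))$. The leading constant in the exponent is optimal among bilinear codes for all matrix dimensions, and among all codes as the inner dimension grows.

Three questions remain open. The first is the exact value of $D^*(U)$. For inner products and a fixed ratio $R/S$, our bounds differ by a factor of order $U^2$. The second is whether the converse extends to arbitrary nonlinear codes for square matrices. The third is whether the same exponent can be reached with batches of size $\cO(S)$ and with quasi-linear decoding.

\begin{thebibliography}{99}

\bibitem{CSA} Z. Jia and S. A. Jafar, ``Cross subspace alignment codes for coded distributed batch computation,'' arXiv:1909.13873, 2019.

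\bibitem{Poly} Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, ``Polynomial codes: an optimal design for high-dimensional coded matrix multiplication,'' in \emph{Advances in Neural Information Processing Systems}, 2017.

\bibitem{MatDot} S. Dutta, M. Fahim, F. Haddadpour, H. Jeong, V. Cadambe, and P. Grover, ``On the optimal recovery threshold of coded matrix multiplication,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.

\bibitem{EP} Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, ``Straggler mitigation in distributed matrix multiplication: fundamental limits and optimal coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.

\bibitem{LCC} Q. Yu, S. Li, N. Raviv, S. M. M. Kalan, M. Soltanolkotabi, and A. S. Avestimehr, ``Lagrange coded computing: optimal design for resiliency, security, and privacy,'' in \emph{Proc. AISTATS}, 2019.

\bibitem{Cubic} Q. Yu and A. S. Avestimehr, ``Entangled polynomial codes for secure, private, and batch distributed matrix multiplication: breaking the `cubic' barrier,'' arXiv:2001.05101, 2020.

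\bibitem{ZYT} J. Zhu, Q. Yan, and X. Tang, ``Improved constructions for secure multi-party batch matrix multiplication,'' arXiv:2103.09592, 2021.

\bibitem{FCSA} L. Tauz and L. Dolecek, ``Variable coded batch matrix multiplication,'' arXiv:2105.06162, 2021.

\bibitem{Raptor} A. Shokrollahi, ``Raptor codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.

\bibitem{BATS} S. Yang and R. W. Yeung, ``Batched sparse codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.

\bibitem{Sparse} S. Wang, J. Liu, and N. Shroff, ``Coded sparse matrix multiplication,'' in \emph{Proc. ICML}, 2018.

\bibitem{FR} A. K. Pradhan, A. Heidarzadeh, and K. R. Narayanan, ``Factored LT and factored Raptor codes for large-scale distributed matrix multiplication,'' arXiv:1907.11018, 2019.

\bibitem{KM} R. Koetter and M. M\'edard, ``An algebraic approach to network coding,'' \emph{IEEE/ACM Trans. Netw.}, vol. 11, 2003.

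\bibitem{SDMM} Z. Jia and S. A. Jafar, ``On the capacity of secure distributed batch matrix multiplication,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021.

\bibitem{HSS} I. Fosli, Y. Ishai, V. I. Kolobov, and M. Wootters, ``On the download rate of homomorphic secret sharing,'' arXiv:2111.10126, 2021.

\bibitem{ZY} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, 1998.

\bibitem{LDH} D. Leong, A. G. Dimakis, and T. Ho, ``Distributed storage allocations,'' arXiv:1011.5287, 2010.

\bibitem{Hoeffding} W. Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol. 58, 1963.

\end{thebibliography}

\end{document}
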